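# The spin-wave asymptotics of the Villain model from a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dario and Wu proved that the truncated and transversal two-point functions of the low-temperature Villain model on $\mathbb Z^d$, $d\ge3$, equal $c|x|^{2-d}+O(|x|^{2-d-\alpha})$ for some $\alpha>0$. We give a short proof, valid for any prescribed $\alpha<1$. It replaces elliptic regularity and quantitative homogenization by the maximum principle for a finite-dimensional heat equation, together with one matrix differential equation.

## 1. Introduction

For a finite box $\Lambda\subset\mathbb Z^d$, let $E_\Lambda$ be the set of edges with at least one endpoint in $\Lambda$. The Villain model with zero boundary condition is the law of $\theta\in[-\pi,\pi)^\Lambda$, extended by $0$ outside $\Lambda$, with density proportional to
$$\prod_{\{x,y\}\in E_\Lambda}\ \sum_{m\in\mathbb Z}e^{-\frac\beta2(\theta(x)-\theta(y)-2\pi m)^2}.$$
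Write $\langle\cdot\rangle$ for its limit as $\Lambda\uparrow\mathbb Z^d$. Put $S_x=(\cos\theta(x),\sin\theta(x))$ and $M=\langle\cos\theta(0)\rangle$. Let $G=(-\Delta)^{-1}$ be the lattice Green function, so that $G(x)\sim g_d|x|^{2-d}$ with $g_d>0$.

**Theorem.** *Let $d\ge3$ and $0<\alpha<1$. There is $\beta_0(d,\alpha)$ such that the following holds for $\beta>\beta_0$. We have $M>0$, and there is $\kappa=\kappa(\beta,d)$ with $|\kappa|\le e^{-\beta/d}$ such that, for all $x\neq0$,*
$$\left|\log\frac{\langle\cos(\theta(0)\pm\theta(x))\rangle}{M^2}\pm\frac{1-\kappa}{\beta}\,G(x)\right|\le\frac{e^{-\beta/d}}{|x|^{d-2+\alpha}}.\tag{1}$$
*Consequently, with $c=M^2(1-\kappa)g_d/\beta>0$,*
$$\begin{aligned}\langle\sin\theta(0)\sin\theta(x)\rangle&=\frac{c}{|x|^{d-2}}+O\Big(\frac1{|x|^{d-2+\alpha}}\Big),\\ \langle S_0\cdot S_x\rangle&=M^2+\frac{c}{|x|^{d-2}}+O\Big(\frac1{|x|^{d-2+\alpha}}\Big).\end{aligned}\tag{2}$$

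Taking $\alpha=1/2$ gives Theorem 1 of Dario and Wu [DW1] in full.

**Previous results.** Fröhlich and Spencer [FS] proved $\langle S_0\cdot S_x\rangle=c_0+O(|x|^{2-d})$. Bricmont, Fontaine, Lebowitz, Lieb and Spencer [BFLLS] obtained two-sided bounds of order $|x|^{2-d}$ for the transversal function of the XY model. Balaban and O'Carroll [BO] obtained related asymptotics for $N$-vector models from Balaban's renormalization group.

For the Villain model, (2) is due to Dario and Wu [DW1], with an unspecified $\alpha(d)>0$ and a separate leading constant in each line. Their proof, 221 pages in its published form, is the only one I know of. It uses Langevin dynamics, the Helffer–Sjöstrand equation and its derivative, regularity theory for elliptic systems, and quantitative homogenization. In [DW2] they showed that the two leading constants agree. The lower bound proved there also shows that (2) fails for $\alpha>1$ when $d=3$.

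**What is new.** The contribution is the proof, which uses none of those tools and no result of [DW1, DW2]. It also gives every $\alpha<1$. There are three steps.

1. We express the correlations through $F(u)=\log\mathbb E\,e^{V(u+\xi)}$, where $\xi$ is a translation-invariant Gaussian field and $V$ is a small periodic function of finitely many variables. One correlation inequality handles the boundary condition and the infinite-volume limit.
2. The maximum principle shows that $F''$, $F'''$ and $F''''$ obey the same weighted Hölder inequalities as the derivatives of $V$.
3. The bound on $F'''$ reduces the theorem to a statement about $F''(0)$. The bound on $F''''$ shows that the self-energy associated with $F''(0)$ has a summable kernel with a moment bound. The sum of this kernel is $\kappa$.

**Sources of the ideas.** The vortex representation and cluster expansion in step 1 follow [FS, Ba], as in [DW1]. The correlation inequality is proved by Ginibre's method [Gi]; see [FP, RS]. The flow equation is Polchinski's [Po]; for rigorous uses see [BK, BBD]. Passing to the self-energy is the one-particle-irreducible form of this flow [We], and is analogous to Bourgain's treatment of averaged Green functions [Bo]. Conlon and Spencer [CS] used weighted singular integral estimates to bound third cumulants of gradient fields, via the Helffer–Sjöstrand formula.

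## 2. Notation and standard tools

We use real forms on the cubical complex of $\mathbb Z^d$, with coboundary $\mathrm d$, adjoint $\mathrm d^*$ and $\ell^2$ product $(\cdot,\cdot)$. A 1-form is also viewed as a map $\mathbb Z^d\to\mathbb R^d$. Distances between cells are measured between their centres, and $[y]=1+|y|$. Set
$$a=d-2+\alpha\in(1,d-1),\qquad \tau=2\pi\sqrt\beta,\qquad b=\frac{\tau^2}{8d},\qquad \varepsilon=\beta^2e^{-b/2}.$$
Note that $\varepsilon=o(e^{-\beta/d})$. Throughout, $\beta$ is large in terms of $d$ and $\alpha$. Constants in $\lesssim$ depend only on $d$, $\alpha$ and any displayed exponent $N$.

We use three standard facts.

**(G) The Green function** [LL, Theorem 4.3.1]. We have $G(x)=g_d|x|^{2-d}+O(|x|^{-d})$. Hence the 1-forms $h_x=\mathrm dG\delta_x$ satisfy
$$|h_x(y)|\lesssim[y-x]^{1-d},\qquad|\nabla h_x(y)|\lesssim[y-x]^{-d}.$$
In particular $h_x\in\ell^2$, and $(h_0,h_x)=G(x)$.

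**(CZ) The Calderón–Zygmund theorem on $\mathbb Z^d$** [CW, Chapter III]. Suppose a kernel $T$ satisfies $|\hat T|\le1$, $|T(z)|\le[z]^{-d}$ and $|\nabla T(z)|\le[z]^{-d-1}$. Then convolution with $T$ is bounded on $\ell^p$ for $1<p<\infty$, with a bound depending only on $d$ and $p$.

**(KP) The cluster expansion** [KP], in the form of [Ue, Theorem 1]. Consider countably many polymers $\gamma$, with sizes $|\gamma|>0$, complex weights $w(\gamma)$, and a symmetric, reflexive incompatibility relation $\nsim$. Assume
$$\sum_\gamma|w(\gamma)|e^{|\gamma|}<\infty,\qquad\sum_{\gamma'\nsim\gamma}|w(\gamma')|e^{|\gamma'|}\le|\gamma|\quad\text{for all }\gamma.$$
Then the sum of $\prod w(\gamma)$ over finite sets of pairwise compatible polymers equals $\exp\sum_\Gamma\phi(\Gamma)\prod_iw(\gamma_i)$. Here $\Gamma=(\gamma_1,\dots,\gamma_n)$ runs over *clusters*, meaning tuples with connected incompatibility graph. The real coefficient $\phi(\Gamma)$ depends only on that graph. For each $\gamma_1$,
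$$\sum_{n\ge1}n\sum_{\gamma_2,\dots,\gamma_n}|\phi(\Gamma)|\prod_{i\ge2}|w(\gamma_i)|\le e^{|\gamma_1|}.$$

Finally, define two operators on 1-forms:
$$P=1-\mathrm dG\mathrm d^*,\qquad C=P-\tfrac1{4d}\,\mathrm d^*\mathrm d.$$
Let $\eta(k)=(e^{ik_j}-1)_{j\le d}$ and $\omega=|\eta|^2\le4d$. The Fourier symbols of $P$, $\mathrm d^*\mathrm d$ and $C$ are
$$\hat P=1-\eta\eta^*/\omega,\qquad \omega\hat P,\qquad \hat C=(1-\omega/4d)\hat P.$$
Thus $0\le C\le1$. Both $P$ and $C$ annihilate gradients, and in particular $Ch_x=0$.

## 3. Reduction to a Gaussian integral

### 3.1 Two elementary lemmas

**Lemma 1.** *Let $Q$ be a positive definite quadratic form on a group $L'\cong\mathbb Z^n$, and let $\chi$ be a character of $L'$. For a subgroup $L$, let $\mathbb E_L$ denote the average over $L$ with weights $e^{-Q}$. Then $\mathbb E_L\chi\ge\mathbb E_{L'}\chi$.*

*Proof.* Identify $L'$ with $\mathbb Z^n$. By symmetry we may replace $\chi(m)$ by its real part $\cos(u,m)$. Let $m,m'$ be independent samples from $\mathbb E_{L'}$. Put $m_\pm=m\pm m'$ and $g(y)=\sin\frac{(u,y)}2\sin\frac{(v,y)}2$. Then
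$$\operatorname{Cov}(\cos(u,m),\cos(v,m))=2\,\mathbb E[g(m_+)g(m_-)].$$
The pair $(m_+,m_-)$ ranges over all pairs congruent modulo $2\mathbb Z^n$, with weight $e^{-Q(m_+)/2}e^{-Q(m_-)/2}$. Each congruence class contributes a square, so the covariance is nonnegative.

Average over the compact group of $v\in(\mathbb R/2\pi\mathbb Z)^n$ for which $e^{i(v,\cdot)}$ is trivial on $L$. This gives $\operatorname{Cov}(\cos(u,m),1_L(m))\ge0$, which is the claim. ∎

A *charge* is a finitely supported integer 2-form $q$ with $\mathrm dq=0$.

**Lemma 2.** *If the support of a charge $q$ has diameter at most $R-1$, then $q=\mathrm dm$ for an integer 1-form $m$ with $\|m\|_1\le dR\|q\|_1$, supported within distance $dR$ of $\operatorname{supp}q$.*

*Proof.* On the dual lattice, $q$ is an integer $(d-2)$-cycle in a box with sides at most $R$, and we seek a chain that it bounds. Project the cycle onto a face of the box, sending cells parallel to the direction of projection to zero. The image is a cycle of no larger $\ell^1$ norm. It differs from the original by the boundary of the prism swept out, and this prism has norm at most $R\|q\|_1$.

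Repeat in all $d$ directions. The last image is supported at a point, so it vanishes because $d-2\ge1$. The sum of the $d$ prisms is the required chain. ∎

### 3.2 The vortex gas

Let $m_q$ be any finitely supported integer 1-form with $\mathrm dm_q=q$. Two choices differ by the gradient of a finitely supported integer function. Hence $(m_q,Pm_q)$ is a well-defined quadratic form in $q$. It is at least $\|q\|_2^2/4d$, because $C\ge0$.

Call a 1-form $u$ *admissible* if $\sqrt\beta\,\mathrm d^*u$ is integer valued. In that case $q\mapsto e^{i\tau(m_q,u)}$ is a well-defined character. For a finite set $U$ of plaquettes, let $\mathcal Q_U$ be the group of charges supported in $U$, and define
$$\Phi_U(u)=\frac1{Z_U}\sum_{q\in\mathcal Q_U}e^{-\frac{\tau^2}2(m_q,Pm_q)}e^{i\tau(m_q,u)},\qquad\Phi_U(0)=1.$$
By Lemma 1, $\Phi_U(u)$ is nonincreasing in $U$. So it has a limit $\Phi(u)$ as $U$ increases to the set of all plaquettes, and the limit does not depend on the exhausting sequence. In particular, $\Phi$ is invariant under lattice symmetries.

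**Proposition 3.** *For every finitely supported $f:\mathbb Z^d\to\mathbb Z$,*
$$\langle e^{i(f,\theta)}\rangle=e^{-(f,Gf)/2\beta}\,\Phi(\beta^{-1/2}\mathrm dGf).$$

*Proof.* Take a box $\Lambda\supset\operatorname{supp}f$ and a subgroup $L\subset\mathrm d\mathbb Z^{E_\Lambda}$. Choose $m_q\in\mathbb Z^{E_\Lambda}$ for $q\in L$. Let $W(\Lambda,L)$ be the average of $e^{i(f,\varphi)}$ over $(\varphi,q)\in\mathbb R^\Lambda\times L$ with weight
$$\exp\big(-\tfrac\beta2\|\mathrm d\varphi-2\pi m_q\|_2^2\big).$$

Since $\Lambda^c$ is connected, every $m\in\mathbb Z^{E_\Lambda}$ with $\mathrm dm=q$ is uniquely $m_q-\mathrm dn$ with $n\in\mathbb Z^\Lambda$. Substituting $\varphi=\theta+2\pi n$ shows that $W(\Lambda,\mathrm d\mathbb Z^{E_\Lambda})$ is the Villain expectation of $e^{i(f,\theta)}$ in $\Lambda$.

Next, $W$ is nonincreasing in the pair $(\Lambda,L)$. To see this, replace the integral over $\varphi$ by a Riemann sum over $\frac{2\pi}j\mathbb Z^\Lambda$. Then $\mathrm d\varphi-2\pi m_q$ runs exactly once through the lattice
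$$\{\mathrm d\varphi-2\pi m:\ \varphi\in\tfrac{2\pi}j\mathbb Z^\Lambda,\ m\in\mathbb Z^{E_\Lambda},\ \mathrm dm\in L\}.$$
This lattice increases with $(\Lambda,L)$, and $e^{i(f,\varphi)}$ is a character on it. Apply Lemma 1 and let $j\to\infty$.

Each $L$ lies in some $\mathcal Q_U$. Conversely, $\mathcal Q_U\subset\mathrm d\mathbb Z^{E_\Lambda}$ for large $\Lambda$, by Lemma 2. Therefore
$$\langle e^{i(f,\theta)}\rangle=\inf_{\Lambda,L}W(\Lambda,L)=\lim_U\lim_\Lambda W(\Lambda,\mathcal Q_U).$$

Let $G_\Lambda$ be the Dirichlet Green function, and put $P_\Lambda=1-\mathrm dG_\Lambda\mathrm d^*\ge P$. Shifting $\varphi$ by $2\pi G_\Lambda\mathrm d^*m_q$ gives
$$W(\Lambda,L)=e^{-(f,G_\Lambda f)/2\beta}\,\frac{\sum_{q\in L}e^{-\frac{\tau^2}2(m_q,P_\Lambda m_q)}e^{2\pi i(m_q,\mathrm dG_\Lambda f)}}{\sum_{q\in L}e^{-\frac{\tau^2}2(m_q,P_\Lambda m_q)}}.$$
Since $G_\Lambda\to G$ pointwise, dominated convergence computes the inner limit and proves the claim. ∎

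### 3.3 The potential

Let $\xi$ be the centred Gaussian 1-form with covariance $C$. Almost surely $\mathrm d^*\xi=0$, so adding $\xi$ preserves admissibility. By the definition of $C$,
$$e^{-\frac{\tau^2}2(m_q,Pm_q)}=e^{-b\|q\|_2^2}\,\mathbb E\,e^{i\tau(m_q,\xi)}.$$
Hence, for admissible $u$,
$$Z_U\Phi_U(u)=\mathbb E\,\Xi_U(u+\xi),\qquad\text{where}\quad\Xi_U(u)=\sum_{q\in\mathcal Q_U}e^{-b\|q\|_2^2}e^{i\tau(m_q,u)}.$$

Call two plaquettes adjacent if they are faces of a common 3-cell. A *polymer* is a nonzero charge $\gamma$ with connected support, and its size is $|\gamma|=\|\gamma\|_1\le\|\gamma\|_2^2$. Two polymers are incompatible if the union of their supports is connected. The connected components of a charge are charges. So $\Xi_U(u)$ is the partition function of the polymers in $U$, with weights $e^{-b\|\gamma\|_2^2}e^{i\tau(m_\gamma,u)}$.

At most $e^{O(n)}$ polymers of size $n$ contain a given plaquette. Hence (KP) applies for large $b$, even with the larger weights $e^{-b|\gamma|/2}$. For a cluster $\Gamma$, put
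$$z_\Gamma=\phi(\Gamma)\prod_ie^{-b\|\gamma_i\|_2^2},\qquad|\Gamma|=\sum_i|\gamma_i|,\qquad\operatorname{supp}\Gamma=\bigcup_i\operatorname{supp}\gamma_i.$$
The last bound in (KP), used with the larger weights, gives for each plaquette $p$
$$\sum_{\Gamma:\,p\in\operatorname{supp}\Gamma}|z_\Gamma|e^{b|\Gamma|/2}\le\sum_{\gamma:\,p\in\operatorname{supp}\gamma}e^{(1-b/2)|\gamma|}\le1.$$
This holds uniformly in $U$, and hence for the sum over all clusters.

Let $R_\Gamma=1+\operatorname{diam}\operatorname{supp}\Gamma\le|\Gamma|$. Let $B_\Gamma$ be the set of edges within distance $dR_\Gamma$ of $\operatorname{supp}\Gamma$. Summing over $n=|\Gamma|$, we obtain for every edge $e$ and every $N$
$$\sum_{\Gamma:\,e\in B_\Gamma}|z_\Gamma||\Gamma|^N\lesssim\sum_{n\ge1}n^{d+N}e^{-bn/2}\lesssim e^{-b/2}.\tag{3}$$

Let $\mathcal M_\Gamma$ be the set of integer 1-forms $m$ supported in $B_\Gamma$ with $\mathrm dm=\sum_i\gamma_i$ and $\|m\|_1\le d|\Gamma|^2$. It is finite, and nonempty by Lemma 2. For *every* 1-form $u$, define
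$$V_U(u)=\sum_{\Gamma:\,\operatorname{supp}\Gamma\subset U}\frac{z_\Gamma}{\#\mathcal M_\Gamma}\sum_{m\in\mathcal M_\Gamma}\cos\big(\tau(m,u)\big),\qquad F_U(u)=\log\mathbb E\,e^{V_U(u+\xi)}.$$
These functions depend on finitely many coordinates. They are smooth, even, and periodic in each coordinate. Averaging over $\mathcal M_\Gamma$ makes the construction covariant under all lattice symmetries.

For admissible $u$, (KP) and the pairing of $\Gamma$ with $-\Gamma$ give $\Xi_U(u)=e^{V_U(u)}$. Thus
$$\Phi_U(u)=e^{F_U(u)-F_U(0)}\qquad\text{for admissible }u.\tag{4}$$

**Lemma 4.** *The Hessians $K_U=F_U''(0)$ converge entrywise to a matrix $K$ that is invariant under all lattice symmetries.*

*Proof.* Let $\mu_U$ be the law of $\xi$ reweighted by $e^{V_U(\xi)}$ and normalized. For finitely supported $g$, the form $Cg$ is admissible. A Gaussian shift and (4) give
$$\int e^{(g,\xi)}\,d\mu_U=e^{(g,Cg)/2}\,\Phi_U(Cg).$$
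These Laplace transforms converge to finite limits, so $\mu_U$ converges weakly in the product topology. Since $F_U'(0)=0$,
$$K_U(e,e')=\int\big(\partial_e\partial_{e'}V_U+\partial_eV_U\,\partial_{e'}V_U\big)\,d\mu_U.$$
By (3), the integrand converges uniformly to a bounded continuous function. So $K_U(e,e')$ converges. The limit does not depend on the exhausting sequence, and is therefore invariant. ∎

## 4. The maximum principle

### 4.1 Weighted bounds on the covariance

Fix a smooth nondecreasing function $\psi$ equal to $0$ on $[0,4d]$ and to $1$ on $[8d,\infty)$. For $r\ge1$, let $C_r$ have symbol $\psi(r^2\omega)\hat C$. Then $C_1=0$, the derivative $\dot C_r=\partial_rC_r$ is positive semidefinite, and $C_r\to C_\infty:=C$ entrywise.

The symbol of $\dot C_r$ is smooth and supported where $|k|\asymp1/r$. Its derivatives of order $j$ are $O(r^{j-1})$. Integration by parts gives
$$|\dot C_r(z)|+r|\nabla\dot C_r(z)|\lesssim r^{-d-1}(1+|z|/r)^{-N}.\tag{5}$$
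Integrating in $r$, we get for $1\le r\le\infty$
$$|C_r(z)|\lesssim[z]^{-d}(1+|z|/r)^{-N},\qquad|\nabla C_r(z)|\lesssim[z]^{-d-1}.\tag{6}$$
By (CZ), $C_r$ is bounded on each $\ell^p$, $1<p<\infty$, uniformly in $r$.

Given a weight $\rho$ on edges, $t\in(0,1)$ and $\sigma\in\mathbb R$, put
$$\|v\|_{t,\sigma}=\|\rho^\sigma v\|_{\ell^{1/t}}.$$
The dual norm is $\|\cdot\|_{1-t,-\sigma}$. Since $a<d-1$, we can fix $t_*$ with
$$1<d\,t_*<d-a.\tag{7}$$

We work in three settings. Each consists of a covariance $D$, a weight $\rho$ with an arbitrary centre $y_0$, and $n\le4$ pairs $(t_i,\sigma_i)$ with $\sum t_i=1$ and $\sum\sigma_i=0$.

| | $D$ | $\rho(e)$ | pairs $(t_i,\sigma_i)$ |
|---|---|---|---|
| (H1) | $C_r$, $r\le\infty$ | $1$ | $(\frac12,0)$ twice |
| (H2) | $C$ | $1+\lvert e-y_0\rvert$ | $(\frac{t_*}2,\frac a2)$ twice, and $(1-t_*,-a)$ |
| (H3) | $C_r$, $r<\infty$ | $1+\lvert e-y_0\rvert/r$ | $(1-\frac1d,3d)$, and $(\frac1{3d},-d)$ three times |

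For $\emptyset\ne I\subsetneq\{1,\dots,n\}$, put $t_I=\sum_{i\in I}t_i$, $\sigma_I=\sum_{i\in I}\sigma_i$ and $\|\cdot\|_I=\|\cdot\|_{t_I,\sigma_I}$. The norms $\|\cdot\|_I$ and $\|\cdot\|_{I^c}$ are dual.

**Lemma 5.** *There is $A=A(d,\alpha)$ such that $\|Dv\|_I\le A\|v\|_I$ in each setting and for every $I$.*

*Proof.* Write $(t,\sigma)=(t_I,\sigma_I)$. We must bound $\rho^\sigma D\rho^{-\sigma}$ on $\ell^{1/t}$. In (H1) this follows from $0\le C_r\le1$.

In (H2) this is Stein's power-weight estimate [St], which we recall. By (7), $\lambda=\sigma+d\,t$ lies in $(0,d)$. Split the edges into shells $\{2^i\le\rho<2^{i+1}\}$, and consider the block of the operator from shell $j$ to shell $i$. For $|i-j|\le1$ it is bounded by (CZ). Otherwise (6) and Hölder's inequality bound its norm by a constant times
$$2^{(i-j)\sigma}\,2^{idt}\,2^{jd(1-t)}\,2^{-d\max(i,j)}\le2^{-|i-j|\min(\lambda,d-\lambda)}.$$
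This is summable in $i-j$, which proves the bound.

In (H3), by (6), the entries of $\rho^\sigma C_r\rho^{-\sigma}-C_r$ at displacement $z$ are
$$\lesssim[z]^{1-d}\,r^{-1}(1+|z|/r)^{-2}.$$
Their sum over $z$ is $\lesssim1$. So this difference is bounded on every $\ell^p$, and (CZ) bounds $C_r$ itself. ∎

### 4.2 The main estimate

Fix $U$, and write $F^D(u)=\log\mathbb E\,e^{V_U(u+\xi_D)}$, where $\xi_D$ is centred Gaussian with covariance $D$. We regard $F^D$ as a function on a finite-dimensional torus.

For a smooth family of covariances $D_s$, the function $\exp F^{D_s}$ solves the heat equation with diffusion matrix $\dot D_s$, as one sees from its Fourier series. So $F=F^{D_s}$ satisfies
$$\partial_sF=\tfrac12\operatorname{tr}(\dot D_sF'')+\tfrac12(F',\dot D_sF').\tag{8}$$

**Proposition 6.** *In each setting, for every partition of $\{1,\dots,n\}$ into $l\ge2$ blocks $I_1,\dots,I_l$,*
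$$\big|(F^D)^{(l)}(u)[v_1,\dots,v_l]\big|\lesssim\varepsilon\prod_{j=1}^l\|v_j\|_{I_j},$$
*uniformly in $u$, $U$, $r$ and $y_0$.*

*Proof.* Put $F_s=F^{sD}$ for $0\le s\le1$. Let $\mathcal N(s)$ be the supremum of $|F_s^{(l)}(u)[v_1,\dots,v_l]|$ over all $u$, all such partitions, and all $v_j$ with $\|v_j\|_{I_j}\le1$. By compactness, $\mathcal N$ is finite and continuous.

*Initial bound.* We have $F_0=V_U$. On $B_\Gamma$, the ratio of any two values of $\rho$ is $\lesssim|\Gamma|$. Since $\sum_j\sigma_{I_j}=0$, there is $N=N(d)$ such that
$$|V_U^{(l)}(u)[v_1,\dots,v_l]|\lesssim\beta^2\sum_\Gamma|z_\Gamma||\Gamma|^N\prod_j\max_{B_\Gamma}|\rho^{\sigma_{I_j}}v_j|.$$
By (3), for any $g$ and any $1\le p<\infty$,
$$\sum_\Gamma|z_\Gamma||\Gamma|^N\max_{B_\Gamma}|g|^p\lesssim e^{-b/2}\|g\|_{\ell^p}^p.$$
Hölder's inequality in $\Gamma$, with exponents $1/t_{I_j}$, now gives $\mathcal N(0)\lesssim\varepsilon$.

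*Propagation.* Let $Y=F_s^{(l)}[v_1,\dots,v_l]$ with $\|v_j\|_{I_j}\le1$. Write $\partial_J$ for the derivative in the directions $v_j$, $j\in J$. Differentiating (8) gives
$$\partial_sY=\tfrac12\operatorname{tr}(DY'')+(F_s',DY')+\tfrac12\sum_{\emptyset\ne J\subsetneq\{1,\dots,l\}}(\partial_JF_s',D\,\partial_{J^c}F_s').$$

Fix $J$ and let $I=\bigcup_{j\in J}I_j$. The blocks $I_j$ with $j\in J$, together with $I^c$, form one of our partitions. By duality, $\|\partial_JF_s'\|_I\le\mathcal N(s)$. Likewise $\|\partial_{J^c}F_s'\|_{I^c}\le\mathcal N(s)$. There are at most $14$ sets $J$, so by Lemma 5 the last term is at most $7A\,\mathcal N(s)^2$ in absolute value.

At a maximum of $Y$ on the torus, $Y'=0$ and $\operatorname{tr}(DY'')\le0$. The maximum principle, applied to $Y$ and $-Y$, therefore gives
$$\mathcal N(s)\le\mathcal N(0)+7A\int_0^s\mathcal N(s')^2\,ds'.$$
For large $\beta$ we have $14A\,\mathcal N(0)\le1$. Comparison with the equation $\dot y=7Ay^2$ then gives $\mathcal N(1)\le2\mathcal N(0)\lesssim\varepsilon$. ∎

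The case $l=2$ says that $(F^D)''(u)$ has operator norm $\lesssim\varepsilon$ for each norm $\|\cdot\|_I$. In particular, (H1) gives $\|K_U\|_{\ell^2\to\ell^2}\lesssim\varepsilon$. Together with Lemma 4, this shows that $K_U\to K$ weakly as operators on $\ell^2$.

## 5. The self-energy

Define the symmetric matrix
$$\Pi_U=(1+K_UC)^{-1}K_U.$$

**Proposition 7.** *Uniformly in $U$ and in the edge $e_0$,*
$$\sum_e|\Pi_U(e_0,e)|\,[e-e_0]^a\lesssim\varepsilon.$$

*Proof.* Restrict all matrices to the finite set of edges on which $V_U$ depends. This increases none of our operator norms. By the Neumann series, it does not change $\Pi_U$. Put
$$H_r=(F^{C_r})''(0),\qquad T_r=(1+C_rH_r)^{-1},\qquad\Pi_r=H_rT_r.$$
Then $\Pi_1=V_U''(0)$, which satisfies the claimed bound by (3). Also $\Pi_r\to\Pi_U$ as $r\to\infty$.

Differentiate (8) twice at $u=0$, where the gradient vanishes by evenness. This gives
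$$\dot H_r=H_r\dot C_rH_r+\Omega_r,\qquad(v,\Omega_rv')=\tfrac12\,\mathbb E\,(F^{C_r})^{(4)}(0)[v,v',\zeta,\zeta],$$
where $\zeta$ is centred Gaussian with covariance $\dot C_r$. The quadratic term cancels in the derivative of $\Pi_r$:
$$\dot\Pi_r=T_r^{\mathsf T}(\dot H_r-H_r\dot C_rH_r)T_r=T_r^{\mathsf T}\Omega_rT_r.$$

Use setting (H3) with $y_0$ the centre of $e_0$. By Lemma 5 and Proposition 6, $T_r$ has operator norm at most $2$ for each norm $\|\cdot\|_I$. The form $\delta_{e_0}$ has norm $1$ in each of them. So Proposition 6 with $l=4$ gives
$$|(\delta_{e_0},\dot\Pi_rg)|\lesssim\varepsilon\,\|\rho^{-d}g\|_{\ell^{3d}}\;\mathbb E\|\rho^{-d}\zeta\|_{\ell^{3d}}^2.$$

If $|g(e)|\le[e-e_0]^a$, then $|g|\le r^a\rho^a$, and hence
$$\|\rho^{-d}g\|_{\ell^{3d}}\lesssim r^{a+1/3}.$$
By (5), each coordinate of $\zeta$ has variance $\lesssim r^{-d-1}$. Jensen's inequality gives
$$\mathbb E\|\rho^{-d}\zeta\|_{\ell^{3d}}^2\le\Big(\sum_e\rho(e)^{-3d^2}\,\mathbb E|\zeta(e)|^{3d}\Big)^{2/(3d)}\lesssim r^{-d-1+2/3}.$$
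Taking the supremum over such $g$, we obtain
$$\sum_e|\dot\Pi_r(e_0,e)|\,[e-e_0]^a\lesssim\varepsilon\,r^{a-d}.$$
This is integrable over $r\ge1$, because $a<d-1$. ∎

**Corollary 8.** *We have $K=(1+KC)\Pi$, where $\Pi$ is convolution with a $d\times d$ matrix kernel satisfying*
$$\sum_z|\Pi(z)|\,[z]^a\lesssim\varepsilon,\qquad\sum_z\Pi(z)=\kappa\,\mathrm{Id},\qquad|\kappa|\lesssim\varepsilon.$$

*Proof.* Pass to a subsequence along which $\Pi_U$ converges entrywise, and call the limit $\Pi$. By Proposition 7, each column converges in $\ell^1$, and hence in $\ell^2$. So we may pass to the limit in $K_U=(1+K_UC)\Pi_U$. This gives $\Pi=(1+KC)^{-1}K$.

By Lemma 4, $\Pi$ commutes with all lattice symmetries. In particular it is a convolution, and it inherits the moment bound. It acts on constant 1-forms by the matrix $\sum_z\Pi(z)$. This matrix commutes with all signed permutations of the coordinates, so it is scalar. ∎

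## 6. Proof of the theorem

Use setting (H2) with $y_0=0$. We first record three estimates:
$$\|h_0\|_{t_*/2,\,a/2}\lesssim1,\qquad\|h_x\|_{1-t_*,\,-a}\lesssim[x]^{-a},\qquad\|h_z-h_0\|_{t_*,\,a}\lesssim[z]^a.\tag{9}$$
They follow from (G) and (7):

- The first holds because $a+d\,t_*<2d-2$.
- For the second, the region $|y|\ge|x|/2$ contributes $\lesssim[x]^{-a}$, since $h_x\in\ell^{1/(1-t_*)}$. The remaining region contributes $\lesssim[x]^{1-d}[x]^{d(1-t_*)-a}\le[x]^{-a}$.
- For the third, on $|y|\ge2|z|$ we have $|h_z(y)-h_0(y)|\lesssim|z|[y]^{-d}$, which contributes $\lesssim|z|\le[z]^a$. The remaining region contributes $\lesssim[z]^a\|h_0\|_{\ell^{1/t_*}}\lesssim[z]^a$.

**The quadratic term.** Put
$$g=(\Pi-\kappa)h_0=\sum_z\Pi(z)(h_z-h_0).$$
By Corollary 8 and (9), $g\in\ell^2$ and $\|g\|_{t_*,a}\lesssim\varepsilon$. Since $Ch_0=0$,
$$Kh_0=(1+KC)(\kappa h_0+g)=\kappa h_0+g+KCg.$$
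The operators $C$ and $K_U$ are bounded for $\|\cdot\|_{t_*,a}$, uniformly in $U$, and $K_U\to K$ weakly on $\ell^2$. Pairing with $h_x$ and using (9), we get
$$|(h_x,Kh_0)-\kappa G(x)|\lesssim\varepsilon[x]^{-a}.\tag{10}$$

**The remainder.** Let $u=\beta^{-1/2}h_0$ and $v=\pm\beta^{-1/2}h_x$. Both are admissible. By (4),
$$\log\frac{\Phi_U(u+v)}{\Phi_U(u)\Phi_U(v)}=\int_0^1\!\!\int_0^1F_U''(su+s'v)[u,v]\,ds\,ds'.$$
This differs from $(u,K_Uv)$ by at most
$$\sup|F_U'''(\cdot)[u,u,v]|+\sup|F_U'''(\cdot)[v,v,u]|.$$
By Proposition 6 and (9), the first term is $\lesssim\varepsilon[x]^{-a}$. So is the second, using the weight centred at $y_0=x$.

Setting (H1) and $F_U'(0)=0$ give $|\log\Phi_U(u')|\lesssim\varepsilon\|u'\|_2^2$ for every admissible $u'\in\ell^2$. Thus $\Phi(u)$, $\Phi(v)$ and $\Phi(u+v)$ are positive. Letting $U$ increase and using (10), we obtain
$$\left|\log\frac{\Phi(u+v)}{\Phi(u)\Phi(v)}\mp\frac\kappa\beta G(x)\right|\lesssim\varepsilon[x]^{-a}.\tag{11}$$

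**Conclusion.** By Proposition 3 and the symmetries of $\Phi$,
$$M=e^{-G(0)/2\beta}\Phi(u)=e^{-G(0)/2\beta}\Phi(v)>0,$$
and
$$\frac{\langle\cos(\theta(0)\pm\theta(x))\rangle}{M^2}=e^{\mp G(x)/\beta}\,\frac{\Phi(u+v)}{\Phi(u)\Phi(v)}.$$
Since $\varepsilon=o(e^{-\beta/d})$, Corollary 8 gives the bound on $\kappa$, and (11) gives (1).

Finally, $G(x)^2\lesssim[x]^{-a}$ because $2(d-2)\ge d-1>a$. Exponentiating (1) and using (G), we get
$$\langle\cos(\theta(0)\pm\theta(x))\rangle=M^2\mp c\,|x|^{2-d}+O(|x|^{-a}).$$
The lower sign gives the expansion of $\langle S_0\cdot S_x\rangle$. Half the difference between the lower and upper signs gives that of $\langle\sin\theta(0)\sin\theta(x)\rangle$. This proves (2). ∎
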